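\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\ga{\mathfrak{a}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Ind{{\rm Ind}}
\def\Tr{{\rm Tr}}
\def\Cl{{\rm Cl}}
\def\Id{{\rm id}}

\newcounter{prop}[section]
\renewcommand{\theprop}{\thesection.\arabic{prop}}
\newenvironment{stat}[1]{\refstepcounter{prop}\par\medskip\noindent
{\bf \theprop.\ #1.}\ \itshape}{\par\smallskip}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof~: }}{\hfill$\square$\par\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Functorially equivalent blocks}
\smallskip
\centerline{\Large\bf with different fusion systems}
\vspace{1cm}

\begin{footnotesize}
{\bf Abstract~:} Blocks which are functorially equivalent over a field of characteristic zero are known to have isomorphic defect groups. We prove that they need not have isomorphic fusion systems, which answers a question of Boltje, Bouc, and Y\i lmaz. For every prime~$p$, we construct counterexamples which are even functorially equivalent over~$\Z$ and whose centres are not isomorphic. We also prove that any two blocks which are functorially equivalent over all finite prime fields have tensor powers which are functorially equivalent over~$\Z$.

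\bigskip\par
{\bf AMS Subject Classification~:} 16H10, 19A22, 20C20, 20D20.\par
{\bf Key words~:} block, functorial equivalence, fusion system, simple Mackey functor, class group.
\end{footnotesize}


\section{Introduction}
\noindent
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $R$ be a commutative ring. A $p$-permutation bimodule over two group algebras is called {\it diagonal\/} if it is projective on each side. Two blocks $kGb$ and $kG'b'$ of finite groups are {\it functorially equivalent over~$R$\/} if there are $R$-linear combinations $\sigma$ and $\tau$ of classes of diagonal $p$-permutation bimodules over these blocks such that
$$\sigma\otimes_{kG}\tau=[kG'b'] \qquad\text{and}\qquad \tau\otimes_{kG'}\sigma=[kGb]\,.$$
This notion is due to Bouc and Y\i lmaz~\cite{BY}. It expresses that the diagonal $p$-permutation functors attached to the two blocks are isomorphic.\par

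Much is known when $R$ is an algebraically closed field $\F$ of characteristic zero. Functorially equivalent blocks then have the same number of simple modules and isomorphic defect groups, and the blocks with a given defect group fall into finitely many classes (see~\cite{BY}). Isotypic blocks are functorially equivalent over~$\F$ (see~\cite{Y1}), and Alperin's weight conjecture can be formulated in this language (see~\cite{BBY1}). The strongest form of the equivalence is obtained for $R=\Z$. It differs from a $p$-permutation equivalence only in that $\tau$ is not required to be the dual of~$\sigma$ (see Remark~10.3 in~\cite{BY}).\par

By a theorem of Boltje and Perepelitsky~\cite{BP}, a $p$-permutation equivalence preserves the fusion system of a block. Whether a functorial equivalence over~$\F$ also does so is stated as an open question by Boltje, Bouc, and Y\i lmaz in~\cite{BBY2}. They prove that the answer is positive for $2$-blocks of tame representation type, continuing the classification obtained in~\cite{Y2} for cyclic defect groups and for $2$-blocks of small defect. The purpose of this paper is to show that the answer is negative in general, for every prime $p$ and for every ring~$R$. More precisely, we construct two blocks with elementary abelian defect groups which are functorially equivalent over~$\Z$, but which have neither isomorphic fusion systems nor isomorphic centres (Theorem~\ref{main}). Thus a functorial equivalence over~$\Z$ does not imply the existence of a $p$-permutation equivalence, nor even of a perfect isometry.\par

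The examples come from pairs of subgroups which cannot be distinguished by the fixed points of small subgroups. Such pairs go back to Gassmann, and we refer to~\cite{Su} for their various refinements. The earlier results closest to our method are those of Martino and Priddy~\cite{MP}, in which pointwise conjugate groups of automorphisms of a $p$-group yield stably equivalent $p$-completed classifying spaces, and of Scott~\cite{Sc}, who found non-conjugate subgroups with isomorphic integral permutation modules by passing from local to global isomorphisms.\par

In Section~3, we prove a criterion for functorial equivalence over a field, using the description of the evaluations of simple Mackey functors by relative traces. In Section~4, we show how to pass from finite fields to~$\Z$ at the cost of taking a tensor power. Both results are applied to wreath products in Section~5, and invariants of some of these wreath products are computed in Section~6. The counterexamples are given in Section~7, where we also show that neither the inertial quotient nor the order of the hyperfocal subgroup is preserved.


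\section{Preliminaries}
\noindent
We first fix our notation for blocks, referring to~\cite{BY} for details. Let $R\CC$ be the following $R$-linear category. Its objects are the pairs $(G,b)$, where $G$ is a finite group and $b$ is a central idempotent of~$kG$. The module of morphisms from $(G,b)$ to $(G',b')$ is $R\otimes_\Z T^\Delta(kG'b',kGb)$, where $T^\Delta(kG'b',kGb)$ is the Grothendieck group, with respect to direct sums, of diagonal $p$-permutation $(kG'b',kGb)$-bimodules. This group is free abelian of finite rank. Composition is induced by the tensor product of bimodules. Two blocks are functorially equivalent over~$R$ if and only if they are isomorphic in~$R\CC$ (see 2.4 in~\cite{BBY1}), and we use the same terminology for arbitrary objects of~$R\CC$. We write $G$ for the object $(G,1)$. A functorial equivalence over~$R$ gives one over every commutative $R$-algebra.\par

The tensor product over~$k$ defines a functor which is bilinear on morphisms and sends $(G,b)$ and $(G',b')$ to $(G\times G',b\otimes b')$. In particular, functorial equivalence is compatible with direct products. If $X=(G,b)$, we write $X^n=(G^n,b^{\otimes n})$.\par

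All our examples have the form $G=D\rtimes E$, where $D$ is a $p$-group and $E$ is a $p'$-group acting faithfully on~$D$. Then $C_G(D)\leq D$, and it is well known that $kG$ is a block, with defect group~$D$, inertial quotient~$E$, and fusion system $\CF=\CF_D(G)$. If $D$ is elementary abelian, then $\Aut_\CF(D)=E$. In that case, the list of the orders of the composition factors of the $\F_pE$-module~$D$, with their multiplicities, only depends on the isomorphism class of~$\CF$. We call this list the {\it type\/} of~$G$. The type of a direct product is obtained by concatenating the types of the factors.\par

Next we recall what we need about Mackey functors for a finite group~$A$ over a field~$R$. If $W$ is a finite group and $V$ is an $RW$-module, $\Tr_1^W(V)$ denotes the image of the multiplication by $\sum_{w\in W}w$ on~$V$. The following result is due to Th\'evenaz and Webb (see~\cite{TW1} and Proposition~8.8 in~\cite{TW2}).

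\begin{stat}{Proposition} \label{simple}
Every simple Mackey functor for~$A$ over~$R$ is isomorphic to a functor $S_{H,V}$, where $H\leq A$ and $V$ is a simple module for the group $W=N_A(H)/H$. For every subgroup $E$ of~$A$,
$$S_{H,V}(E)\cong\bigoplus_x \Tr_1^{W_x}(V)\,,$$
where $x$ runs over representatives of the $W$-orbits on the set of fixed points $(A/E)^H$ and $W_x$ is the stabilizer of~$x$. In particular $S_{H,V}(H)\neq0$, and $S_{H,V}(J)=0$ for every $J<H$.
\end{stat}

We shall use this formula in the following form.

\begin{stat}{Lemma} \label{trace}
With the notation above,
$$\dim_R S_{H,V}(E)=\dim_R\Tr_1^W\big(R[(A/E)^H]\otimes_R V\big)\,.$$
Hence this dimension only depends on $V$ and on the isomorphism class of the permutation $RW$-module $R[(A/E)^H]$.
\end{stat}

\begin{pf}
The orbit of~$x$ contributes the summand $R[W/W_x]\otimes_RV\cong RW\otimes_{RW_x}V$. For $w\in W$ and $v\in V$, the trace of $w\otimes v$ is equal to $\sum_{u\in[W/W_x]}u\otimes\Tr_1^{W_x}(v)$. So the image of the trace on this summand is isomorphic to $\Tr_1^{W_x}(V)$.
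\end{pf}

Let $\ell$ be either zero or a prime, possibly equal to~$p$. We let $\F_\ell$ be the prime field of characteristic~$\ell$, so that $\F_0=\Q$, and we agree that a $0$-group is a trivial group. A finite group is {\it $\ell$-quasi-elementary\/} if it has a cyclic normal subgroup~$C$, of order non-zero in~$\F_\ell$, such that the quotient is an $\ell$-group. Note that $C$ is then characteristic. A finite group is {\it $\ell$-hypo-elementary\/} if it has a normal $\ell$-subgroup with cyclic quotient.

\begin{stat}{Proposition} \label{induction}
Let $H$ be a finite group.
\begin{enumerate}
\item There is an equality of ordinary characters $m\cdot 1_H=\sum_J n_J\,\Ind_J^H(1_J)$, where $J$ runs over the $\ell$-quasi-elementary subgroups of~$H$, where $m$ and the $n_J$ are integers, and where $m\neq0$ in~$\F_\ell$.
\item If $X_1$ and $X_2$ are finite $H$-sets such that $|X_1^J|=|X_2^J|$ for every $\ell$-hypo-elementary subgroup $J$ of~$H$, then $\F_\ell X_1\cong\F_\ell X_2$ as $\F_\ell H$-modules.
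\end{enumerate}
\end{stat}

For a prime~$\ell$, (1) is Solomon's induction theorem (Theorem~8.10 in~\cite{Is}) and (2) is Conlon's theorem (see \S81B in~\cite{CR}). For $\ell=0$, (1) is Artin's induction theorem and (2) says that a $\Q H$-module is determined by its character.


\section{A criterion over a field}
\noindent
Let $\CD_\ell$ be the class of all finite groups $L$ having normal subgroups $C\leq L_1$ such that $C$ is cyclic, $L_1/C$ is an $\ell$-group, and $L/L_1$ is cyclic. We show that functorial equivalence over~$\F_\ell$ can be obtained by counting fixed points of groups in this class.

\begin{stat}{Theorem} \label{criterion}
Let $\Gamma\to A$ be a surjective homomorphism of finite groups and, for every $H\leq A$, let $\widehat H$ be the inverse image of $H$ in~$\Gamma$. Let $E_1$ and $E_2$ be two $p'$-subgroups of~$A$ such that
$$|(A/E_1)^L|=|(A/E_2)^L|$$
for every subgroup $L$ of $A$ which belongs to~$\CD_\ell$. Then $\widehat E_1$ and $\widehat E_2$ are functorially equivalent over~$\F_\ell$.
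\end{stat}

\begin{pf}
Put $R=\F_\ell$ and consider the finite dimensional $R$-algebra
$$\Lambda=\bigoplus_{H,J\leq A}\Hom_{R\CC}(\widehat J,\widehat H)\,,$$
in which the product of two morphisms is their composite when the indices match, and is zero otherwise. The identity morphisms $e_H$ of the groups~$\widehat H$ are orthogonal idempotents with sum~1. The objects $\widehat E_1$ and $\widehat E_2$ are isomorphic if and only if the projective modules $\Lambda e_{E_1}$ and $\Lambda e_{E_2}$ are isomorphic. A finitely generated projective module is determined by its largest semisimple quotient, so it suffices to prove that
$$\dim_R(e_{E_1}M)=\dim_R(e_{E_2}M)$$
for every simple $\Lambda$-module~$M$.

Put $M(H)=e_HM$. For $J\leq H\leq A$, let $t_J^H$ and $r_J^H$ be the classes of $k\widehat H$, viewed as a $(k\widehat H,k\widehat J)$-bimodule and as a $(k\widehat J,k\widehat H)$-bimodule respectively. For $a\in A$ with a preimage $\hat a\in\Gamma$, let $c_{a,H}$ be the class of the $(k[\hat a\widehat H\hat a^{-1}],k\widehat H)$-bimodule $k[\hat a\widehat H]$, which does not depend on the choice of~$\hat a$. These are permutation bimodules which are free on each side, so they define elements of~$\Lambda$. They satisfy the usual relations between induction, restriction, and conjugation, including the Mackey formula, because double cosets of inverse images in~$\Gamma$ correspond bijectively to double cosets in~$A$. Therefore $H\mapsto M(H)$ is a Mackey functor for~$A$ over~$R$. It has finite length, so it is enough to show that
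$$\dim_R S_{H,V}(E_1)=\dim_R S_{H,V}(E_2)$$
for each of its composition factors~$S_{H,V}$. If $p$ divides~$|H|$, then $H$ has no fixed point on $A/E_1$ or on $A/E_2$ and both sides are zero. So we assume that $H$ is a $p'$-group.

We claim that $H$ is $\ell$-quasi-elementary. If not, the relation in Proposition~\ref{induction}\,(1) only involves proper subgroups $J$ of~$H$. Since $H$ is a $p'$-group, a $kH$-module is determined up to isomorphism by its Brauer character. Hence $m[k]=\sum_Jn_J\big[k[H/J]\big]$ in the Grothendieck group of $kH$-modules with respect to direct sums. We inflate this equality to~$\widehat H$, which we identify with the diagonal subgroup of $\widehat H\times\widehat H$, and then we induce it to $\widehat H\times\widehat H$. This takes $k[H/J]$ to the bimodule $k\widehat H\otimes_{k\widehat J}k\widehat H$, so we obtain
$$m\,e_H=\sum_{J<H}n_J\,t_J^H\,r_J^H$$
in~$\Lambda$. The corresponding equality of operators holds on~$M(H)$, hence also on~$S_{H,V}(H)$. But on this non-zero space the left hand side is invertible, while the right hand side is zero because $S_{H,V}(J)=0$ for $J<H$. This contradiction proves the claim.

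Now let $W=N_A(H)/H$ and let $L/H$ be an $\ell$-hypo-elementary subgroup of~$W$. Choose a normal $\ell$-subgroup $L_1/H$ of $L/H$ such that $L/L_1$ is cyclic. By the claim, $H$ has a characteristic cyclic subgroup~$C$ such that $H/C$ is an $\ell$-group. Then $C$ is normal in~$L$ and $L_1/C$ is an $\ell$-group, so $L\in\CD_\ell$. The set of fixed points of $L/H$ on $(A/E_i)^H$ is $(A/E_i)^L$, whose cardinality does not depend on~$i$ by assumption. By Proposition~\ref{induction}\,(2), the $RW$-modules $R[(A/E_1)^H]$ and $R[(A/E_2)^H]$ are isomorphic, and Lemma~\ref{trace} gives the required equality of dimensions.
\end{pf}


\section{From finite fields to the integers}
\noindent
If two objects are isomorphic modulo every prime, the construction of an isomorphism over~$\Z$ meets an obstruction in a class group. In this section, we show that this obstruction vanishes for a suitable tensor power, because the factors can be permuted.\par

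We need some standard facts about a $\Z$-order $\Lambda$ in a finite dimensional semisimple $\Q$-algebra $\Q\Lambda$ (see \S31, \S49, and \S51 in~\cite{CR}). For a prime~$\ell$, we write $\Z_\ell$ for the ring of $\ell$-adic integers and $\Lambda_\ell=\Z_\ell\otimes_\Z\Lambda$. An {\it id\`ele\/} is a family $\alpha=(\alpha_\ell)$, indexed by the primes, where $\alpha_\ell$ is a unit of $\Q\Lambda_\ell$ and is a unit of $\Lambda_\ell$ for almost all~$\ell$. We let $\alpha\Lambda$ be the right $\Lambda$-lattice in $\Q\Lambda$ whose completions are the~$\alpha_\ell\Lambda_\ell$.

\begin{stat}{Proposition} \label{orders}
Let $\Lambda$ be a $\Z$-order in a semisimple $\Q$-algebra.
\begin{enumerate}
\item If $P$ is a right $\Lambda$-lattice such that $\Z_\ell\otimes_\Z P\cong\Lambda_\ell$ for every prime~$\ell$, then $P\cong\alpha\Lambda$ for some id\`ele~$\alpha$.
\item The stable isomorphism classes $[\alpha\Lambda]$ form a finite abelian group $\Cl(\Lambda)$, and the map $\alpha\mapsto[\alpha\Lambda]$ is a group homomorphism.
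\item {\rm (Jacobinski)} If no simple component of $\Q\Lambda$ is a totally definite quaternion algebra, then $[\alpha\Lambda]=0$ implies that $\alpha\Lambda\cong\Lambda$.
\end{enumerate}
\end{stat}

For any ring~$\Lambda$, we let $\Lambda\wr S_n$ be the skew group ring of the symmetric group~$S_n$ over $\Lambda^{\otimes n}=\Lambda\otimes_\Z\cdots\otimes_\Z\Lambda$, where $S_n$ permutes the factors.

\begin{stat}{Lemma} \label{free}
Let $\Lambda$ be a ring whose additive group is free of finite rank. Let $P$ be a finitely generated projective right $\Lambda$-module such that $P/\ell P\cong\Lambda/\ell\Lambda$ for every prime~$\ell$. Then there exists $n\geq1$ such that the right $\Lambda\wr S_n$-module
$$P^{\otimes n}\otimes_{\Lambda^{\otimes n}}(\Lambda\wr S_n)$$
is free of rank one.
\end{stat}

\begin{pf}
Let $I$ be the intersection of $\Lambda$ with the Jacobson radical of~$\Q\Lambda$. Then $I$ is nilpotent, and so is the kernel of $\Lambda\wr S_n\to(\Lambda/I)\wr S_n$. Two finitely generated projective modules are isomorphic as soon as they are isomorphic modulo a nilpotent ideal. Replacing $\Lambda$ by $\Lambda/I$ and $P$ by $P/PI$, we can therefore assume that $\Q\Lambda$ is semisimple. Since $P$ is projective and $\ell$ lies in the radical of~$\Lambda_\ell$, we have $\Z_\ell\otimes_\Z P\cong\Lambda_\ell$ for every~$\ell$. So we can also assume that $P=\alpha\Lambda$ for some id\`ele~$\alpha$.

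Let $n\geq5$ be a multiple of $|\Cl(\Lambda)|$ and put $\Theta=\Lambda\wr S_n$. This is again an order in a semisimple $\Q$-algebra. Let $\iota_j:\Lambda\to\Theta$ be the inclusion of the $j$-th tensor factor. The module in the statement is the lattice $\bigoplus_{s\in S_n}P^{\otimes n}s$ in~$\Q\Theta$. By looking at completions, we see that it is equal to~$\beta\Theta$, where
$$\beta=\iota_1(\alpha)\,\iota_2(\alpha)\cdots\iota_n(\alpha)\,.$$
The id\`eles $\iota_j(\alpha)$ are conjugate to one another under~$S_n$. Since $\Cl(\Theta)$ is abelian, they all have the same class, and so
$$[\beta\Theta]=[\iota_1(\alpha^n)\Theta]\,.$$
Now $\alpha^n\Lambda$ is stably free by the choice of~$n$, and $\iota_1(\alpha^n)\Theta$ is obtained from it by extending scalars along~$\iota_1$. Hence $[\beta\Theta]=0$.

It remains to check that Proposition~\ref{orders}\,(3) applies to~$\Theta$. If $\Q\Theta$ had a quaternion component, then $\C\otimes_\Z\Theta$ would have a simple module~$M$ of dimension~2. Since $n\geq5$, the alternating group has no non-trivial complex representation of degree~2, so it acts trivially on~$M$. It is transitive on the factors, so for every $\lambda\in\Lambda$ the action of $\iota_j(\lambda)$ on~$M$ is independent of~$j$. The resulting operators commute with the action of~$S_n$, and they commute with each other because $\iota_1(\Lambda)$ commutes with~$\iota_2(\Lambda)$. As $S_n$ acts through a group of order at most~2, the image of $\Theta$ in $\End_\C(M)$ is commutative. This is impossible for a simple module of dimension~2. Therefore $\beta\Theta\cong\Theta$.
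\end{pf}

\begin{stat}{Theorem} \label{local-global}
Suppose that $(G,b)$ and $(G',b')$ are functorially equivalent over~$\F_\ell$ for every prime~$\ell$. Then there exists $n\geq1$ such that $(G,b)^n$ and $(G',b')^n$ are functorially equivalent over~$\Z$.
\end{stat}

\begin{pf}
We work in the category $\Z\CC$. Put $X=(G,b)$, $Y=(G',b')$, $\Lambda=\End(X)$, and $P=\Hom(X,Y)$, which is a right $\Lambda$-module. For every prime~$\ell$, there are morphisms $u:X\to Y$ and $v:Y\to X$ which are mutually inverse modulo~$\ell$. Composition with~$u$ gives an isomorphism $\Lambda/\ell\Lambda\cong P/\ell P$. Moreover, if $I$ is the ideal of $\End(Y)$ spanned by the morphisms which factorize through~$X$, then $I+\ell\,\End(Y)=\End(Y)$. Thus the finitely generated abelian group $\End(Y)/I$ is divisible by every prime, so it is zero, and we can write
$$\Id_Y=\sum_j u_j v_j\,,\qquad u_j\in\Hom(X,Y)\,,\quad v_j\in\Hom(Y,X)\,.$$
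The formula $f=\sum_ju_j(v_jf)$, for $f\in P$, shows that $P$ is finitely generated and projective. We let $n$ be given by Lemma~\ref{free}.

The tensor product over~$k$ defines a ring homomorphism $\Lambda^{\otimes n}\to\End(X^n)$. It extends to $\Lambda\wr S_n$, by sending $s\in S_n$ to the class of the bimodule $k[G^ns]\,b^{\otimes n}$ contained in $k[G\wr S_n]$. Indeed these bimodules multiply like the elements of~$S_n$, and conjugation by them permutes the tensor factors. By the choice of~$n$, it follows that $P^{\otimes n}\otimes_{\Lambda^{\otimes n}}\End(X^n)$ is a free $\End(X^n)$-module of rank one.

For every multi-index $J=(j_1,\ldots,j_n)$, put $u_J=u_{j_1}\otimes\cdots\otimes u_{j_n}$ and define $v_J$ similarly, so that $\Id_{Y^n}=\sum_Ju_Jv_J$. Composition of morphisms defines a homomorphism of right $\End(X^n)$-modules
$$P^{\otimes n}\otimes_{\Lambda^{\otimes n}}\End(X^n)\longrightarrow\Hom(X^n,Y^n)\,,$$
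and this is an isomorphism, with inverse $f\mapsto\sum_Ju_J\otimes(v_Jf)$. Thus $\Hom(X^n,Y^n)$ is free on a single element~$\sigma$. Write $u_J=\sigma g_J$ with $g_J\in\End(X^n)$ and put $\tau=\sum_Jg_Jv_J$. Then $\sigma\tau=\Id_{Y^n}$. This implies that $\sigma(\tau\sigma-\Id_{X^n})=0$, hence $\tau\sigma=\Id_{X^n}$ because $\sigma$ is a basis.
\end{pf}


\section{Wreath products}
\noindent
If $B$ and $K$ are finite groups and $\Omega$ is a finite $K$-set, we write $B\wr_\Omega K=B^\Omega\rtimes K$, where $K$ permutes the coordinates. Two $K$-sets will be called {\it almost isomorphic\/} if their restrictions to every proper subgroup of~$K$ are isomorphic. If $K$ is not cyclic, each element of $K$ then has the same cycle type on both sets. In particular, if one of the sets is faithful, so is the other.

\begin{stat}{Proposition} \label{wreath}
Let $K$ be a $p'$-group which does not belong to~$\CD_\ell$ and let $\Omega_1$, $\Omega_2$ be almost isomorphic faithful $K$-sets. Then, for every finite group~$B$, the groups $B\wr_{\Omega_1}K$ and $B\wr_{\Omega_2}K$ are functorially equivalent over~$\F_\ell$.
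\end{stat}

\begin{pf}
Let $t=|\Omega_1|=|\Omega_2|$. The two actions give embeddings $\rho_1$, $\rho_2$ of $K$ in $A=S_t$. Put $E_i=\rho_i(K)$ and $\Gamma=B\wr S_t$, so that the inverse image of $E_i$ in~$\Gamma$ is isomorphic to $B\wr_{\Omega_i}K$. For every subgroup $L$ of~$A$, we have
$$|(A/E_i)^L|=\frac{|N_A(L)|}{|K|}\cdot\big|\{J\leq K\mid \rho_i(J)\text{ is conjugate to $L$ in $A$}\}\big|\,.$$
If $L\in\CD_\ell$, only proper subgroups $J$ of $K$ are counted here. For a proper subgroup~$J$, the groups $\rho_1(J)$ and $\rho_2(J)$ are conjugate in~$A$ by assumption. So the right hand side does not depend on~$i$ and Theorem~\ref{criterion} applies.
\end{pf}

We now choose a group $K$ and two $K$-sets which are suitable for all $\ell$ at the same time.

\begin{stat}{Lemma} \label{sets}
Let $r$ and $s$ be two distinct primes, different from~$p$, and let $K=(C_r\times C_s)^3$.
\begin{enumerate}
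\item $K$ does not belong to any of the classes~$\CD_\ell$.
\item There exist almost isomorphic $K$-sets $\Omega_1$ and $\Omega_2$ such that $\Omega_1$ has both a regular orbit and a fixed point, while $\Omega_2$ has neither. In particular, both sets are faithful.
\end{enumerate}
\end{stat}

\begin{pf}
Given~$\ell$, we can assume that $r\neq\ell$. A Sylow $r$-subgroup of a group in~$\CD_\ell$ is metacyclic, whereas $(C_r)^3$ is not. This proves~(1).

Let $\mu$ be the M\"obius function of the lattice of subgroups of~$K$. In the Burnside ring of~$K$, write
$$\sum_{J\leq K}|J|\,\mu(J,K)\,[K/J]=[\Omega_1]-[\Omega_2]\,,$$
where $\Omega_1$ collects the terms with a positive coefficient and $\Omega_2$ those with a negative coefficient. (This is $|K|$ times the usual primitive idempotent indexed by~$K$.) Since $K$ is abelian, we have, for every $H\leq K$,
$$|\Omega_1^H|-|\Omega_2^H|=\sum_{H\leq J\leq K}|J|\,\mu(J,K)\,|K:J|=|K|\sum_{H\leq J\leq K}\mu(J,K)\,,$$
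and this is zero if $H<K$. A finite set with a group action is determined by its numbers of fixed points under subgroups, so $\Omega_1$ and $\Omega_2$ are almost isomorphic. Finally $\mu(K,K)=1$ and $\mu(1,K)=(-r^3)(-s^3)$ are positive, so the orbits $K/K$ and $K/1$ occur in~$\Omega_1$ and not in~$\Omega_2$.
\end{pf}

Proposition~\ref{wreath} and Theorem~\ref{local-global} now give the following result.

\begin{stat}{Corollary} \label{integral}
Let $K$, $\Omega_1$, $\Omega_2$ be as in Lemma~\ref{sets}. For every finite group~$B$, there exists $n\geq1$ such that $(B\wr_{\Omega_1}K)^n$ and $(B\wr_{\Omega_2}K)^n$ are functorially equivalent over~$\Z$.
\end{stat}


\section{The case of the affine group}
\noindent
In order to distinguish two wreath products, we need invariants which depend on the lengths of the orbits of~$K$. In this section, $q=p^m>2$ and $B=U\rtimes C$ is the affine group of the field with $q$ elements, where $U$ is the additive group and $C$ is the multiplicative group of this field. We let $K$ be any $p'$-group and $\Omega$ a faithful $K$-set of cardinality~$t$. Then
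$$G=B\wr_\Omega K=D\rtimes E\,,\qquad\text{where}\quad D=U^\Omega\quad\text{and}\quad E=C\wr_\Omega K\,.$$
The $p'$-group $E$ acts faithfully on the elementary abelian $p$-group~$D$, so $kG$ is a block and the type of~$G$ is defined.

\begin{stat}{Lemma} \label{type}
The type of $G$ consists of the numbers $q^{|O|}$, where $O$ runs over the orbits of $K$ on~$\Omega$.
\end{stat}

\begin{pf}
The factors $U_\omega$ of~$D$, for $\omega\in\Omega$, are simple $\F_p[C^\Omega]$-modules. They are pairwise non-isomorphic, because $C\neq1$ and so their kernels are distinct. Hence every $E$-submodule of~$D$ is a product of some of the~$U_\omega$, and $U^O$ is a simple $\F_pE$-module for every orbit~$O$.
\end{pf}

\begin{stat}{Proposition} \label{centre}
Suppose that every non-trivial element of $K$ has at most $t-2$ cycles on~$\Omega$, fixed points included. Let $J$ be the Jacobson radical of the centre $Z=Z(kG)$. Then $J^{t+1}=0$ and there is an isomorphism of vector spaces
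$$J^t\cong\bigotimes_O\Tr_1^{S_{|O|}}\big(Y^{\otimes|O|}\big)\,,$$
where $O$ runs over the orbits of $K$ on~$\Omega$ and $Y$ is a $k$-space of dimension~$q-1$.
\end{stat}

\begin{pf}
For a finite group~$Q$, we write $Q^+$ for the sum of its elements in~$kQ$. Let $I$ be the augmentation ideal of~$kD$ and put $\ga=I^{(p-1)m}kG$. Since $D$ is normal in~$G$, this is a two-sided ideal and $\ga^j=I^{(p-1)mj}kG$. As $D$ has rank~$mt$, we have $\ga^{t+1}=0$. If $Q$ is a subgroup of $D$ with basis $x_1,\ldots,x_d$, then $Q^+=\prod_i(x_i-1)^{p-1}$. Therefore $Q^+\in\ga^j$ whenever $|Q|\geq q^j$.

The conjugacy classes of~$B$ are $\{1\}$, $U-\{1\}$, and the cosets $Uc$ for $1\neq c\in C$. Hence $Z(kB)=k\cdot1\oplus Y$, where $Y$ has the basis $\{U^+c\mid c\in C\}$. Moreover $Y^2=0$, because $(U^+)^2=0$. For $y\in Y$ and $\omega\in\Omega$, let $y_\omega$ be the image of~$y$ in the factor of $k[B^\Omega]=(kB)^{\otimes\Omega}$ indexed by~$\omega$, and note that $y_\omega\in\ga$. Let $L$ be the subspace of $Z$ spanned by the elements
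$$s_O(y)=\sum_{\omega\in O}y_\omega\,,$$
where $y\in Y$ and $O$ is an orbit. We claim that
$$Z=k\cdot1+L+(Z\cap\ga^2)\,.$$

Let $z=\sum_{e\in E}z_e\,e$ be an element of~$Z$, with $z_e\in kD$. Since $z$ commutes with~$D$, the element $z_e$ is invariant under multiplication by $[D,e]$, so $z_e\in[D,e]^+kD$. Suppose that $e$ has a non-trivial image $g$ in~$K$. An element of $C_D(e)$ is determined by one coordinate in each cycle of~$g$, so $|C_D(e)|\leq q^{t-2}$ by assumption. Thus $|[D,e]|\geq q^2$ and $z_e\in\ga^2$. It follows that $z$ is congruent modulo~$\ga^2$ to its truncation $z_0$ to the normal subgroup~$B^\Omega$. Now $z_0$ is a $K$-fixed element of
$$Z(k[B^\Omega])=(k\cdot1\oplus Y)^{\otimes\Omega}=\bigoplus_{\Sigma\subseteq\Omega}Y^{\otimes\Sigma}\,.$$
The group $K$ permutes the summands and preserves~$|\Sigma|$. The summands with $|\Sigma|\geq2$ are contained in~$\ga^2$, and the space of $K$-fixed elements in the sum of those with $|\Sigma|=1$ is~$L$. This proves the claim.

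Since $L\subseteq\ga$ and $\ga$ is nilpotent, we deduce that $J=L+(Z\cap\ga^2)\subseteq\ga$. The equality $\ga^{t+1}=0$ now gives $J^{t+1}=0$ and $J^t=L^t$. Because $Y^2=0$, we have, for $y^{(1)},\ldots,y^{(j)}\in Y$,
$$s_O(y^{(1)})\cdots s_O(y^{(j)})=\sum_f y^{(1)}_{f(1)}\cdots y^{(j)}_{f(j)}\,,$$
where $f$ runs over the injective maps $\{1,\ldots,j\}\to O$. This is zero if $j>|O|$. If $j=|O|$, it is the trace of $y^{(1)}\otimes\cdots\otimes y^{(j)}\in Y^{\otimes O}$ under the symmetric group of~$O$. Since $t=\sum_O|O|$, a non-zero product of $t$ elements $s_O(y)$ has exactly $|O|$ factors from each orbit~$O$. The description of~$J^t$ follows.
\end{pf}

\begin{stat}{Corollary} \label{limit}
Fix $K$ and $\Omega$ as in Proposition~\ref{centre} and let $q$ tend to infinity through the powers of~$p$. Then $q^{-t}\dim_k(J^t)$ tends to $\big(\prod_O|O|!\big)^{-1}$.
\end{stat}

\begin{pf}
Let $d=q-1$ and choose a basis of~$Y$. The trace under $S_j$ of a tensor product of $j$ basis elements only depends on the multiset of these elements. The traces corresponding to the subsets of cardinality~$j$ are linearly independent. Hence
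$$\binom dj\leq\dim_k\Tr_1^{S_j}(Y^{\otimes j})\leq\binom{d+j-1}j\,,$$
and both bounds are asymptotic to $q^j/j!$.
\end{pf}


\section{Counterexamples}
\noindent
We can now prove the result announced in the introduction. Except in Example~\ref{example}, the group $K$ and the $K$-sets $\Omega_1$, $\Omega_2$ are those of Lemma~\ref{sets}.

\begin{stat}{Theorem} \label{main}
For every prime~$p$, there exist finite solvable groups $G_1$ and $G_2$ with the following properties.
\begin{enumerate}
\item $kG_1$ and $kG_2$ are blocks with normal elementary abelian defect groups.
\item $kG_1$ and $kG_2$ are functorially equivalent over~$\Z$, hence over every commutative ring.
\item The fusion systems of $kG_1$ and $kG_2$ are not isomorphic.
\item The $k$-algebras $Z(kG_1)$ and $Z(kG_2)$ are not isomorphic.
\end{enumerate}
\end{stat}

\begin{pf}
Let $B$ be the affine group of Section~6, let $H_i=B\wr_{\Omega_i}K$, and let $t=|\Omega_1|=|\Omega_2|$. Since $\Omega_1$ has a regular orbit, a non-trivial element of~$K$ has at most $t-|K|/2\leq t-2$ cycles on~$\Omega_1$, hence also on~$\Omega_2$. Thus Proposition~\ref{centre} applies to $H_1$ and~$H_2$. Let $J_i$ be the radical of $Z(kH_i)$ and put $\delta_i=\dim_k(J_i^t)$.

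All the orbits of~$\Omega_2$ have length at most $|K|/2$. By Bertrand's postulate, there is a prime~$\pi$ with $|K|/2<\pi\leq|K|$. It divides the product $\prod_O|O|!$ for~$\Omega_1$, but not for~$\Omega_2$. So the two limits given by Corollary~\ref{limit} are different and we can fix $q>2$ such that $\delta_1\neq\delta_2$. We then choose $n$ as in Corollary~\ref{integral} and we put $G_i=H_i^n$. These groups are solvable and they satisfy (1) and~(2).

By Lemma~\ref{type}, the number $q^{|K|}$ occurs in the type of~$G_1$, but not in the type of~$G_2$. This proves~(3). Finally $Z(kG_i)=Z(kH_i)^{\otimes n}$ and, since $J_i^{t+1}=0$, the $tn$-th power of the radical of this algebra is $(J_i^t)^{\otimes n}$. Its dimension is~$\delta_i^n$, and (4) follows.
\end{pf}

\begin{stat}{Corollary} \label{no-equivalence}
The blocks of Theorem~\ref{main} are functorially equivalent over~$\Z$, but they are not $p$-permutation equivalent, not derived equivalent, and not perfectly isometric. In particular, they are not isotypic.
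\end{stat}

\begin{pf}
A $p$-permutation equivalence would contradict~(3), by~\cite{BP}. A derived equivalence or a perfect isometry would induce an isomorphism of centres, by \cite{Ri} and~\cite{Br} respectively, and this would contradict~(4).
\end{pf}

\begin{stat}{Corollary} \label{many}
For every prime~$p$ and every $N\geq1$, there is a class of functorial equivalence over~$\Z$ which contains more than $N$ blocks with pairwise non-isomorphic fusion systems.
\end{stat}

\begin{pf}
The groups $G_1^j\times G_2^{N-j}$, for $0\leq j\leq N$, are functorially equivalent over~$\Z$. The multiplicity of $q^{|K|}$ in their type is a strictly increasing function of~$j$.
\end{pf}

Other choices of the group~$B$ show that some coarser invariants of the fusion system are not preserved either.

\begin{stat}{Proposition} \label{coarser}
Let $p$ be any prime.
\begin{enumerate}
\item There exist two blocks with elementary abelian defect groups which are functorially equivalent over~$\Z$ and whose inertial quotients are not isomorphic.
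\item There exist two blocks with the same abelian inertial quotient which are functorially equivalent over~$\Z$ and whose hyperfocal subgroups have different orders.
\end{enumerate}
\end{stat}

\begin{pf}
Let $u$ be a prime not dividing~$|K|$ and let $Q$ be a non-abelian $u$-group. The largest $u$-quotient of $Q\wr_{\Omega_i}K$ is its quotient by the normal closure of~$K$. In this quotient, the copies of~$Q$ indexed by one orbit are identified, and they become abelian if the orbit has more than one point, because distinct copies commute. Conversely, the product of the coordinates along such an orbit is a surjective homomorphism to $Q/[Q,Q]$ which is trivial on~$K$, and a fixed point gives a projection onto~$Q$. Hence the largest $u$-quotient is
$$Q^{f_i}\times(Q/[Q,Q])^{o_i-f_i}\,,$$
where $o_i$ is the number of orbits and $f_i$ the number of fixed points of $K$ on~$\Omega_i$. The two sets have the same permutation character, so $o_1=o_2$, while $f_1>0=f_2$. Therefore, for every $n\geq1$, the largest $u$-quotients of $(Q\wr_{\Omega_1}K)^n$ and $(Q\wr_{\Omega_2}K)^n$ have different orders.

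For~(1), we take $u\neq p$ and we apply Corollary~\ref{integral} to the regular wreath product $B=C_p\wr Q$. The inertial quotients are the groups $(Q\wr_{\Omega_i}K)^n$, which are not isomorphic.

For~(2), we take $u=p$ and we apply Corollary~\ref{integral} to $B=Q$. The two groups $G=(Q\wr_{\Omega_i}K)^n$ have isomorphic normal Sylow $p$-subgroups~$D$, and both blocks have inertial quotient~$K^n$. The hyperfocal subgroup is $D\cap O^p(G)$ (see~\cite{Pu}), and its index in~$D$ is the order of the largest $p$-quotient of~$G$.
\end{pf}

The groups constructed above are very large, and the exponent~$n$ depends on a class number which we have not computed. If one only wants an equivalence over a field of characteristic zero, as in the question of~\cite{BBY2}, then Section~4 is not needed and the examples are explicit.

\begin{stat}{Example} \label{example}
{\rm Let $p$ be odd and let $K=(C_2)^3$, which does not belong to~$\CD_\ell$ if $\ell\neq2$. Define two $K$-sets by
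$$[\Omega_1]=2\,[K/1]+\sum_{|J|=4}[K/J]\,,\qquad [\Omega_2]=2\,[K/K]+\sum_{|J|=2}[K/J]\,.$$
On each of them, a subgroup of order 1, 2, or~4 has 30, 6, or~2 fixed points respectively, so they are almost isomorphic. Let $B=C_p\rtimes C_{p-1}$ be the affine group of~$\F_p$. The blocks $k[B\wr_{\Omega_1}K]$ and $k[B\wr_{\Omega_2}K]$ have elementary abelian defect groups of order~$p^{30}$. By Proposition~\ref{wreath}, they are functorially equivalent over every field of characteristic different from~2. By Lemma~\ref{type}, the number $p^8$ occurs in the type of the first group only, so their fusion systems are not isomorphic.}
\end{stat}


\begin{thebibliography}{BBY2}

\bibitem[BBY1]{BBY1}
R.~Boltje, S.~Bouc, D.~Y\i lmaz.
\newblock On Alperin's conjecture and functorial equivalence of blocks,
\newblock arXiv:2507.20314.

\bibitem[BBY2]{BBY2}
R.~Boltje, S.~Bouc, D.~Y\i lmaz.
\newblock Functorial equivalence classes of $2$-blocks of tame representation type,
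\newblock arXiv:2509.14682.

\bibitem[BP]{BP}
R.~Boltje, P.~Perepelitsky.
\newblock $p$-permutation equivalences between blocks of group algebras,
\newblock arXiv:2007.09253.

\bibitem[BY]{BY}
S.~Bouc, D.~Y\i lmaz.
\newblock Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks,
\newblock {\em Adv. Math.} 411 (2022), 108799.

\bibitem[Br]{Br}
M.~Brou\'e.
\newblock Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees,
\newblock {\em Ast\'erisque} 181--182 (1990), 61--92.

\bibitem[CR]{CR}
C.~W.~Curtis, I.~Reiner.
\newblock Methods of representation theory, Vol. I and II,
\newblock Wiley, New York (1981 and 1987).

\bibitem[Is]{Is}
I.~M.~Isaacs.
\newblock Character theory of finite groups,
\newblock Academic Press, New York (1976).

\bibitem[MP]{MP}
J.~Martino, S.~Priddy.
\newblock Stable homotopy classification of $BG^\wedge_p$,
\newblock {\em Topology} 34 (1995), 633--649.

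\bibitem[Pu]{Pu}
L.~Puig.
\newblock The hyperfocal subalgebra of a block,
\newblock {\em Invent. Math.} 141 (2000), 365--397.

\bibitem[Ri]{Ri}
J.~Rickard.
\newblock Morita theory for derived categories,
\newblock {\em J. London Math. Soc.} 39 (1989), 436--456.

\bibitem[Sc]{Sc}
L.~L.~Scott.
\newblock Integral equivalence of permutation representations,
\newblock in {\em Group theory (Granville, OH, 1992)}, World Scientific (1993), 262--274.

\bibitem[Su]{Su}
A.~V.~Sutherland.
\newblock Stronger arithmetic equivalence,
\newblock arXiv:2104.01956.

\bibitem[TW1]{TW1}
J.~Th\'evenaz, P.~Webb.
\newblock Simple Mackey functors,
\newblock {\em Rend. Circ. Mat. Palermo (2) Suppl.} 23 (1990), 299--319.

\bibitem[TW2]{TW2}
J.~Th\'evenaz, P.~Webb.
\newblock The structure of Mackey functors,
\newblock {\em Trans. Amer. Math. Soc.} 347 (1995), 1865--1961.

\bibitem[Y1]{Y1}
D.~Y\i lmaz.
\newblock Isotypic blocks are functorially equivalent,
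\newblock arXiv:2212.02054.

\bibitem[Y2]{Y2}
D.~Y\i lmaz.
\newblock On functorial equivalence classes of blocks of finite groups,
\newblock arXiv:2310.06493.

\end{thebibliography}
\end{document}
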